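\documentclass[a4paper]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumptions}{Assumptions}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Uniform local optimality in density estimation\\ and the barrier at four derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent It is proved that, for densities on $\R^d$ of H\"older smoothness $\beta$ with $d=1$ or $\beta\le4$, a single estimator attains Le Cam's two-point lower bound, up to a constant, at every density and simultaneously at all points. No lower bound on the density, no tail condition and no knowledge of $\beta$ are needed. In particular, the estimator matches at each point the `ideal' kernel estimator whose bandwidth and kernel are chosen with knowledge of the density. The restriction is necessary: if $d\ge2$ and $\beta>4$, every estimator falls short of the ideal one by a power of the sample size.
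\end{abstract}

\section{Introduction and statement of the main results}

Let $X_1,X_2,\dots$ be independent observations from a density $f$ on $\R^d$. How much a kernel estimator should smooth at a point $t$ depends on the size and shape of $f$ near $t$. Since Abramson (1982), this dependence has been studied in two steps. One designs an `ideal' estimator, whose kernel may depend on $f$, and one then shows that a `true' estimator, computed from the data alone, does as well. Gin\'e and Sang (2010) carried this out uniformly in $t$ and $f$ for the variable bandwidth estimator of Hall, Hu and Marron (1995), and obtained the rate $((\log n)/n)^{4/9}$ for densities on the line with four derivatives; see Gin\'e and Sang (2013) for several dimensions. These results hold on sets where $f$ is bounded away from zero. On such sets the best rate over a smoothness class is the same at all points. It is near the zeros and in the tails of $f$ that the rate changes from point to point, and the tails are also what defeats Abramson's square root law (Terrell and Scott (1992)).

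What can be achieved where $f$ is small is understood up to two derivatives. For smoothness $\beta\le2$, Patschkowski and Rohde (2016) constructed a variable bandwidth estimator that attains, adaptively and up to logarithms, the rate
\begin{equation}\label{pr}
(f(t)/n)^{\beta/(2\beta+d)}\vee n^{-\beta/(\beta+d)},
\end{equation}
and they proved lower bounds. They point out that for $\beta>2$ the derivatives of $f$ should enter the rate. One way around this is a flatness condition, which excludes zeros such as that of $x^2$ (Ray and Schmidt-Hieber (2017)). Goldenshluger and Lepski (2014) have pointwise oracle inequalities for every smoothness, but over the bandwidths of one fixed kernel, and we will see that this family is too small. Bertin and Klutchnikoff (2026) treat a related problem, in which the local difficulty comes from the geometry of a known domain. In this article we ask whether a true estimator can be as good as the best ideal one, at every point of every smooth density, and we give the answer for all $d$ and $\beta$.

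For $\beta>0$ let $m=\lceil\beta\rceil-1$ and
$$\|u\|_\beta=\max_{|\alpha|\le m}\|D^\alpha u\|_\infty\vee\max_{|\alpha|=m}\ \sup_{0<|x-y|_1\le1}\frac{|D^\alpha u(x)-D^\alpha u(y)|}{|x-y|_1^{\beta-m}},$$
where $|\cdot|_1$ is the $\ell_1$ norm. This norm is non-decreasing in $\beta$. Let ${\cal D}(\beta,L)$ be the set of probability densities on $\R^d$ with $\|f\|_\beta\le L$. Throughout, $n\ge2$ and
$$\eps=\eps_n=(\log n)/n.$$

Any bounded integrable function $K$ gives an estimator $n^{-1}\sum_iK(X_i)$ of $f(t)$. We define the {\it ideal error} as
\begin{equation}\label{ideal}
I_n(f,t)=\inf_K\left\{L\sup_{\|u\|_\beta\le1}\Big|\int Ku-u(t)\Big|+\Big(\eps\int K^2f\Big)^{1/2}+\eps\|K\|_\infty\right\}.
\end{equation}
Up to a constant, the expression in braces is the error bound that Bernstein's inequality gives at confidence level $1-n^{-2}$. The infimum is over kernels of every shape and bandwidth, chosen with knowledge of $f$ and $t$. The bias is measured over the whole smoothness class, since for a known $f$ it could always be removed.

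A benchmark that applies to all estimators is the {\it two-point bound}
\begin{equation}\label{omega}
\omega_n(f,t)=\sup\left\{|g(t)-f(t)|:\ g\in{\cal D}(\beta,2L),\ \int(\sqrt g-\sqrt f)^2\le\eps\right\}.
\end{equation}
This is the Hellinger modulus of Donoho and Liu (1991), localized at $f$ in the manner of Cai and Low (2015). If $g$ competes in (\ref{omega}), then by Le Cam's inequality (Tsybakov (2009), Chapter 2) every estimator makes an error of at least $|g(t)-f(t)|/2$, under $f$ or under $g$, with probability at least $\frac14(1-\eps/2)^{2n}\ge1/(6n)$. Writing $g-f=(\sqrt g-\sqrt f)^2+2\sqrt f(\sqrt g-\sqrt f)$ and integrating against $K$, we also see that
\begin{equation}\label{order}
\omega_n(f,t)\le3I_n(f,t).
\end{equation}

Fix $L>0$ and $0<\beta_0\le\beta_1<\infty$. In Section 3 we define an estimator $\hat f_n$, which is a probability density and depends only on the data and on $L,\beta_0,\beta_1$. In the results about $\hat f_n$ we assume $\beta\in[\beta_0,\beta_1]$, and $C$ does not depend on $n$, $f$ or $t$.

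\begin{theorem}\label{main}
Assume $d=1$ or $\beta\le4$. For every $f\in{\cal D}(\beta,L)$, on an event of probability at least $1-n^{-2}$,
$$|\hat f_n(t)-f(t)|\le C\omega_n(f,t)\le 3CI_n(f,t)\quad\hbox{for all }t\in\R^d.$$
\end{theorem}

Since $\sum n^{-2}<\infty$, it follows that $\sup_t|\hat f_n(t)-f(t)|/\omega_n(f,t)=O_{\rm a.s.}(1)$ uniformly in $f$, in the sense of Gin\'e and Sang (2010). By the lower bound just recalled, at this confidence level no estimator improves on Theorem \ref{main} by more than a constant at both $f$ and its hardest alternative. This holds for each $f$ and $t$, and includes the logarithm. The hypothesis on $d$ and $\beta$ cannot be weakened.

\begin{theorem}\label{neg}
Assume $d\ge2$ and $\beta>4$. There exists $\gamma>0$ such that, for all large $n$ and every estimator $T=T(X_1,\dots,X_n)$, even one that depends on $\beta$ and $L$,
$$\sup_{f\in{\cal D}(\beta,L)}{\Pr}_f\left\{|T-f(0)|>n^\g_{\phantom{0}}I_n(f,0)\right\}\ge\frac14,$$
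where $n^\g_{\phantom{0}}$ stands for $n^{\gamma}$.
\end{theorem}

Thus {\it the ideal estimator can be matched if and only if $d=1$ or $\beta\le4$}. Up to four derivatives, the optimal local rate is also given by a formula involving only the derivatives of $f$ at $t$. Let $T_tu(x)$ be the Taylor polynomial of degree $m$ of $x\mapsto u(t+x)$, and let $a=6d^{\beta/2}L$, so that
\begin{equation}\label{taylor}
|u(t+x)-T_tu(x)|\le a|x|^\beta\quad\hbox{for all }t,x,\hbox{ if }\|u\|_\beta\le3L.
\end{equation}
For polynomials $P$ of degree at most $m$, set
$$\Delta_t(P)=\int_{|x|\le1}\frac{(|P(x)|-a|x|^\beta)_+^2}{|T_tf(x)|+|P(x)|}\,dx,\qquad J_n(f,t)=\sup\{|P(0)|:\Delta_t(P)\le\eps\}.$$

\begin{theorem}\label{jet}
For all $d$ and $\beta$ and every $f\in{\cal D}(\beta,L)$, on an event of probability at least $1-n^{-2}$ we have $|\hat f_n(t)-f(t)|\le CJ_n(f,t)$ for all $t\in\R^d$. If $\beta\le4$, then
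$$C^{-1}J_n(f,t)\le\omega_n(f,t)\le CJ_n(f,t).$$
\end{theorem}

If one only wants a rate in terms of the value $f(t)$, there is an optimal one for all $d$ and $\beta$. For $\beta>2$ and $\delta\ge0$, let $\tau_n(\delta)$ be the root $\tau$ of
\begin{equation}\label{tau}
\tau^2\int_{|x|\le\tau^{1/\beta}}\frac{dx}{\delta+\tau+|x|^2}=\eps.
\end{equation}

\begin{corollary}\label{cor}
On the event of Theorem \ref{jet}, the following hold for all $t$.

(a) If $f(t+x)\le M(f(t)+|x|^\beta)$ for all $x$, as is always the case for $\beta\le2$, then
$$|\hat f_n(t)-f(t)|\le C_M\big\{(f(t)\eps)^{\beta/(2\beta+d)}+\eps^{\beta/(\beta+d)}\big\}.$$

(b) If $\beta>2$, then $|\hat f_n(t)-f(t)|\le C\tau_n(f(t))$.

\noindent Moreover, for $\beta>2$ and each $0\le\delta\le1$ there is $f\in{\cal D}(\beta,L)$ with $f(0)\le\delta$ and $\omega_n(f,0)\ge\tau_n(\delta)/C$.
\end{corollary}

Evaluating (\ref{tau}) for bounded $\delta$ gives
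$$\tau_n(\delta)\asymp(\delta\eps)^{\beta/(2\beta+d)}+\begin{cases}\delta^{1/4}\eps^{1/2}+\eps^{2/3},&d=1,\\ \eps^{\beta/(2\beta+d-2)},&d\ge3,\end{cases}$$
and $\tau_n(0)\asymp n^{-1/2}$ for $d=2$. So (\ref{pr}) is false beyond two derivatives. Theorem \ref{main} is finer than the corollary. For example, if $d=1$, $\beta=4$ and $f$ is a multiple of $x^2$ near zero, then $\omega_n(f,t)\asymp\eps^{2/3}+t\eps^{3/7}$ for $0\le t\le\eps^{1/7}$. Varying the bandwidth of a fixed kernel cannot attain this rate (Remark \ref{ex}).

The number four has a geometric origin. A non-negative function with at most four derivatives is, at each scale and up to the Taylor error, comparable to a quadratic polynomial (Lemma \ref{quad}); estimates of this kind underlie the inequality of Fefferman and Phong (1978). With more derivatives, $f$ can have a valley shaped like $x_1^4$, and most of the information on the slope across the valley comes from its lowest parts. In several dimensions these parts can be scattered in a pattern that the data do not reveal. Devroye and Lugosi (2000) proved a different impossibility theorem for variable bandwidths, in $L_1$ and against an oracle that exploits the exact bias at $f$. Compton and Valiant (2025) study the attainability of two-point bounds in location problems.

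Section 2 is deterministic and constructs the alternatives that make $\omega_n$ large. Section 3 introduces the estimator and proves Theorems \ref{main} and \ref{jet}. The estimator is the smoothest member of a multiscale confidence set, an idea that goes back to Nemirovskii (1985), and we make no claim about the cost of computing it. Theorem \ref{neg} is proved in Section 4. Two standard tools are collected in the Appendix.

We write $\lesssim$, $\gtrsim$ and $\asymp$ for inequalities with constants that depend only on $d,\beta,\beta_1,L$ and the constants named in the hypotheses. We fix a $C^\infty$ function $\chi:\R^d\to[0,1]$, supported in the unit ball and equal to 1 near zero, which is a product of even functions of the coordinates. We also fix a smooth density $\varphi$, supported outside the unit ball, with $\|\varphi\|_\beta\le L/2$.

\section{The ideal rate}

\subsection{Perturbations of the density}

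For $y\ge0$ let $\Phi(u,y)=u^2/(y+|u|)$, with $\Phi(0,0)=0$. As a function of $u$, it is even, convex and increasing in $|u|$, and $\Phi(cu,y)\le(c\vee c^2)\Phi(u,y)$ for $c\ge0$. Moreover $(\sqrt{y+u}-\sqrt y)^2\le2\Phi(u,y)$ if $u\ge-y$.

\begin{lemma}\label{pert}
Let $f\in{\cal D}(\beta,L)$. If $v\ge-Mf$, $\|v\|_\beta\le M$ and $\int\Phi(v,f)\le M\eps$, then $|v(t)|\lesssim\omega_n(f,t)$ for all $t$.
\end{lemma}

\begin{proof}
Integrating separately over $\{|v|>f\}$ and $\{|v|\le f\}$ gives $\int|v|\le2M\eps+(2M\eps)^{1/2}$. Let $\phi(x)=1-\chi((x-t)/r_0)$, where a ball of radius $r_0$ has volume $1/(2L)$. Then $\phi(t)=0$ and $\int\phi f\ge1/2$. The function $v'=-\phi f\int v/\int\phi f$ satisfies $|v'|\lesssim\eps^{1/2}f$, $\|v'\|_\beta\lesssim1$ and $\int\Phi(v',f)\lesssim\eps$. So, for a small constant $c>0$, $g=f+c(v+v')$ competes in (\ref{omega}), and $g(t)-f(t)=cv(t)$.
\end{proof}

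Taking $v=\eps\chi(\cdot-t)$ shows that $\omega_n(f,t)\gtrsim\eps$. Taking a constant polynomial shows that $J_n(f,t)\gtrsim\eps$.

\subsection{Dimension one}

On the line, a perturbation only has to be cut off at the right scale. Below that scale, it is described by its Taylor polynomials at a bounded number of points.

\begin{proposition}\label{one}
Let $d=1$ and $f\in{\cal D}(\beta,L)$. If $u\ge-f$, $\|u\|_\beta\le3L$ and $\Delta_z(T_zu)\le M\eps$ for all $z\in\R$, then $|u(t)|\lesssim\omega_n(f,t)$ for all $t$.
\end{proposition}

\begin{proof}
We may assume $t=0$ and $u(0)\ne0$. Set $M_1=8a\,m!$ and
$$\rho=\max_{0\le j\le m}\big(|u^{(j)}(0)|/M_1\big)^{1/(\beta-j)}\in(0,1],$$
and let the maximum be attained at $j=k$. On $V=[-\rho/5,\rho/5]$, Taylor's formula gives, for all $j\le m$,
$$|u^{(j)}(x)-u^{(j)}(0)|\le(M_1/4+3L)\rho^{\beta-j}\le M_1\rho^{\beta-j}/2.$$
Hence $|u^{(j)}|\lesssim\rho^{\beta-j}$ on $V$, and $v(x)=\chi(5x/\rho)u(x)$ satisfies $\|v\|_\beta\lesssim1$, $v\ge-f$ and $v(0)=u(0)$. By Lemma \ref{pert}, it suffices to show that $\int_V\Phi(u,f)\lesssim\eps$.

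We also have $|u^{(k)}|\ge\lambda:=M_1\rho^{\beta-k}/2$ on $V$. Let $Z$ consist of the endpoints of $V$ and the zeros in $V$ of $u,\dots,u^{(k-1)}$. By Rolle's theorem, $Z$ has at most $2+m(m+1)/2$ points. Between consecutive points of $Z$, each $|u^{(j)}|$ with $j<k$ is monotone. Integrating from the end where it is smaller, we obtain by downward induction on $j$ that $|u^{(j)}(x)|\ge\lambda\,{\rm dist}(x,Z)^{k-j}/(k-j)!$. So, if $z$ is a point of $Z$ nearest to $x\in V$,
$$|u(x)|\ge\lambda|x-z|^k/k!\ge4a|x-z|^\beta.$$
With $P=T_zu$, (\ref{taylor}) now gives
$$|P(x-z)|-a|x-z|^\beta\ge\tfrac12|u(x)|,\qquad|T_zf(x-z)|+|P(x-z)|\le f(x)+\tfrac32|u(x)|.$$
Therefore $\int_V\Phi(u,f)\le6\sum_{z\in Z}\Delta_z(T_zu)\lesssim\eps$.
\end{proof}

\subsection{At most four derivatives}

In several dimensions the zeros of a perturbation form a hypersurface, and cutting off is not enough. We will also bend the perturbation so that it follows the valleys of $f$. The next two lemmas are proved under the following hypotheses.

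\begin{assumptions}\label{ass}
$0<\beta\le4$, $f\ge0$ on $\R^d$, and $|D^\alpha f(x)-D^\alpha f(y)|\le\Lambda|x-y|^{\beta-m}$ for all $x,y$ and $|\alpha|=m$.
\end{assumptions}

No bound on $f$ itself is assumed, so that the hypotheses are invariant under $f\mapsto\ell^{-\beta}f(z+\ell\,\cdot)$. Let $B$ be the closed unit ball and $\kappa=1+2\sqrt d$.

Given $x_0$, write $T_{x_0}f=f(x_0)+F_1+F_2+F_3$, with $F_j$ homogeneous of degree $j$ (and $F_j=0$ for $j>m$). Choose orthonormal coordinates in which $F_2(x)=\sum\lambda_ix_i^2$, and set
$$R_0=1+f(x_0),\qquad q(x)=R_0+\sum_i|\lambda_i|x_i^2.$$

\begin{lemma}\label{quad}
Under Assumptions \ref{ass}, for $|x|\le\kappa+1$,
$$|F_1(x)|\lesssim\sqrt{R_0q(x)},\qquad|F_3(x)|\lesssim\sqrt{q(x)},\qquad R_0+f(x_0+x)\asymp q(x).$$
\end{lemma}

\begin{proof}
Since $f(x_0\pm sx)\ge0$, for every $s>0$ we have
\begin{equation}\label{odd}
|sF_1(x)+s^3F_3(x)|\le f(x_0)+s^2F_2(x)+Cs^\beta.
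\end{equation}
We use this at $s$ and at $2s$, together with $s^\beta\le1+s^4$, which is where $\beta\le4$ enters. The result is
$$s|F_1(x)|+s^3|F_3(x)|\lesssim R_0+s^2q(x)+s^4.$$
The choices $s=(R_0/q)^{1/2}$ and $s=q^{1/2}$ give the first two bounds, and these imply $f(x_0+x)\lesssim q(x)$. By (\ref{odd}) with $s=1$, the negative $\lambda_i$ are $O(R_0)$. Hence
$$q\le F_2+CR_0\le f(x_0+x)+C'R_0+C'\sqrt{R_0q},$$
which gives $q\lesssim R_0+f(x_0+x)$.
\end{proof}

In the next lemma, $c_1$ is the constant in the polynomial inequality (\ref{most}) of the Appendix.

\begin{lemma}\label{local}
Let Assumptions \ref{ass} hold. Let $P$ be a polynomial of degree at most 3, let $a'>0$, and set
$$M_0=2a'/c_1,\qquad D=\int_{\kappa B}\frac{(|P|-a')_+^2}{f+|P|}.$$

(a) If $|P(x^*)|\ge f(x^*)+M_0$ for some $x^*\in B$, then $\int_B(1+f)^{-1}\lesssim D$.

(b) If $|P|\le f+M$ on $\kappa B$, there is a polynomial $u$ of degree at most 12 such that
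$$|u-P|\le C\ \hbox{ and }\ u\ge-Cf\ \hbox{ on }B,\qquad\int_B\Phi(u,f)\le CD,$$
where $C$ depends only on $d,\beta,\Lambda,a'$ and $M$.
\end{lemma}

\begin{proof}
Let $x_0$ minimize $f$ over $B$, and write $q$ for $q(\cdot-x_0)$. By Lemma \ref{quad}, $1+f\lesssim q$ on $\kappa B$ and $1+f\asymp q$ on $B$. Let $R$ range over the values $4^jR_0$, $j\ge0$, and define
$$e_i(R)=2\wedge(R/|\lambda_i|)^{1/2},\qquad E_R=x_0+\prod_i[-e_i(R),e_i(R)],\qquad p_R=\sup_{E_R}|P|.$$
The boxes $E_R$ increase with $R$, lie in $\kappa B$, and eventually contain $B$. On $E_R$ we have $q\le(d+1)R$, so that
\begin{equation}\label{layer}
\sum_RR^{-1}I_{E_R}\lesssim1/q.
\end{equation}
The sets $G_{R_0}=B\cap E_{R_0}$ and $G_R=B\cap(E_R\setminus E_{R/4})$, $R>R_0$, partition $B$, and $1+f\gtrsim R$ on $G_R$. Finally, by (\ref{most}),
\begin{equation}\label{half}
p_R\ge M_0\quad\Longrightarrow\quad|P|\ge c_1p_R\ge2a'\ \hbox{ on at least half of }E_R.
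\end{equation}

\smallskip\noindent{\it Part (a).} Let $x^*\in G_{R_1}$. Then $p_R\ge f(x^*)+M_0\gtrsim R_1$ for all $R\ge R_1$. Where $|P|\ge2a'$, the integrand of $D$ is $\gtrsim1/(1+f)\gtrsim1/q$. So (\ref{layer}) and (\ref{half}) give $D\gtrsim\sum_{R\ge R_1}|E_R|/R$. On half of $E_{R_1}$ we have both $|P|\ge2a'$ and $|P|\gtrsim R_1\gtrsim f$, so that also $D\gtrsim|E_{R_1}|$. It remains to note that
$$\int_B(1+f)^{-1}\lesssim|E_{R_1}|+\sum_{R>R_1}|E_R|/R.$$

\smallskip\noindent{\it Part (b).} If $p_R<M_0$ for all $R$, take $u=0$. Otherwise, let $R_1$ be the smallest $R$ with $p_R\ge M_0$. Since $f+|P|\lesssim q$ on $\kappa B$, (\ref{layer}) and (\ref{half}) give
\begin{equation}\label{Dlow}
D\gtrsim\sum_{R\ge R_1}|E_R|\,p_R^2/R.
\end{equation}
For any $u$ with $|u-P|\lesssim1$ on $B$,
\begin{equation}\label{out}
\Phi(u,f)\lesssim\frac{p_R^2}{f+p_R}\lesssim\frac{p_R^2}R\quad\hbox{on }G_R,\hbox{ for }R\ge R_1.
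\end{equation}
Thus, if $R_1=R_0$, the polynomial $u=P+M$ has all the required properties.

Assume now $R_1>R_0$, and set $E=E_{R_1}$ and $\mu=R_1^{-1/2}\le1$. By (\ref{remez}), $p_{R_1}\lesssim p_{R_1/4}<M_0$. We claim that there is a polynomial $b$ of degree at most 12 such that
\begin{equation}\label{bend}
|b|\lesssim1\ \hbox{ on }B,\qquad|P-b|\lesssim\mu\sqrt f+\mu^2\ \hbox{ on }E.
\end{equation}

To see this, map $E$ onto $[-1,1]^d$ by $x=x_0+(e_i(R_1)\xi_i)_i$. Write $\xi=(\eta,\zeta)$, where $\eta$ collects the coordinates with $e_i(R_1)<2$. If there are none, then $B\subset E$ and we take $b=P$. Otherwise $F_2\neq0$, and so $\beta>2$. Let $\tilde f$, $\tilde F$ and $\tilde F_j$ be $\mu^2f$, $\mu^2T_{x_0}f$ and $\mu^2F_j$, expressed in the variable $\xi$. By Lemma \ref{quad}, the coefficients of $\tilde F$ are $O(1)$ and those of $\tilde F_3$ are $O(\mu)$. The coefficient of $\eta_i^2$ in $\tilde F_2$ is ${\rm sgn}\,\lambda_i$. On $[-2,2]^d$, the function $\tilde f-\tilde F$ and its derivatives up to order two are $O(\mu^2)$.

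In particular, $\tilde f$ is non-negative and bounded there, with bounded second derivatives. Hence $|\nabla\tilde f|\lesssim\tilde f^{1/2}$ on $[-1,1]^d$, as one sees by taking a step of length $1\wedge\tilde f^{1/2}$ against the gradient (Glaeser (1963)). Define the Newton map $\Theta_\zeta$ by
$$\Theta_\zeta(\eta)_i=\eta_i-\tfrac12({\rm sgn}\,\lambda_i)\,\partial_{\eta_i}\tilde F(\eta,\zeta)=-\tfrac12({\rm sgn}\,\lambda_i)\,\partial_{\eta_i}(\tilde F_1+\tilde F_3)(\eta,\zeta).$$
It is a quadratic polynomial in $(\eta,\zeta)$ with bounded coefficients, and on bounded sets its Lipschitz constant in $\eta$ is $O(\mu)$. On $[-1,1]^d$ we have $|\eta-\Theta_\zeta(\eta)|\lesssim\tilde f^{1/2}+\mu^2$. So, with $\alpha(\zeta)=\Theta_\zeta(\Theta_\zeta(0))$,
\begin{align*}
|\eta-\alpha(\zeta)|&\le|\eta-\Theta_\zeta(\eta)|+|\Theta_\zeta(\eta)-\Theta_\zeta(\Theta_\zeta(\eta))|+|\Theta_\zeta(\Theta_\zeta(\eta))-\Theta_\zeta(\Theta_\zeta(0))|\\
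&\lesssim\tilde f^{1/2}+\mu^2=\mu\sqrt f+\mu^2.
\end{align*}
In the variable $\xi$, $P$ is a polynomial $\tilde P$ with bounded coefficients, because $p_{R_1}\lesssim1$. Take $b=\tilde P(\alpha(\zeta),\zeta)$. It depends only on $\zeta$, which is bounded on $B$, and (\ref{bend}) follows.

By (\ref{bend}), $P-b\ge-C'(f+\mu^2)$ on $E$. The same holds on $B\setminus E$, since there $P-b\ge-f-C$ and $1\lesssim\mu^2(1+f)\le f+\mu^2$. So $u=P-b+C'\mu^2$ satisfies $u\ge-C'f$ and $|u-P|\lesssim1$ on $B$. On $E$,
$$\Phi(u,f)\lesssim\frac{(\mu\sqrt f+\mu^2)^2}{f+\mu^2}\lesssim\mu^2=\frac1{R_1}.$$
Together with (\ref{Dlow}) and (\ref{out}), this gives $\int_B\Phi(u,f)\lesssim D$.
\end{proof}

We now apply Lemma \ref{local} at all scales around $t$ and glue the results.

\begin{proposition}\label{four}
If $\beta\le4$ and $f\in{\cal D}(\beta,L)$, then $J_n(f,t)\lesssim\omega_n(f,t)$ for all $t$.
\end{proposition}

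\begin{proof}
Let $t=0$, $\Delta_0(P)\le\eps$ and $P(0)\ne0$. Since $|T_0f|\lesssim1$ on $B$ and $\eps\le1$, (\ref{most}) shows that
\begin{equation}\label{Pbd}
\sup_B|P|\lesssim1.
\end{equation}
Define $h$ by $|P(0)|=M_2h^\beta$, where the large constant $M_2$ will be fixed below. By (\ref{Pbd}) we may assume $h\le1/(2\kappa^2)$. Let $a'=a(5\kappa)^\beta$ and $M_0=2a'/c_1$. For a ball $B'$, let $\kappa B'$ be the concentric dilate. If $B'$ has radius $\ell$ and $\kappa B'\subset\{|x|\le1\wedge5\kappa\ell\}$, then
\begin{equation}\label{compare}
\int_{\kappa B'}\frac{(|P|-a'\ell^\beta)_+^2}{f+|P|}\le2\int_{\kappa B'}\frac{(|P|-a|x|^\beta)_+^2}{|T_0f|+|P|},
\end{equation}
because $|T_0f|\le f+|P|$ wherever $|P|\ge a|x|^\beta$.

Suppose first that $|P(x^*)|\ge f(x^*)+M_0\ell^\beta$ for some $\ell\in[h,1/\kappa]$ and $|x^*|\le\ell$. By Lemma \ref{local}(a), rescaled, and (\ref{compare}), we have $\int_{|x|\le\ell}\Phi(\ell^\beta,f)\lesssim\eps$. Lemma \ref{pert} with $v=\ell^\beta\chi(\cdot/\ell)$ then gives $h^\beta\le\ell^\beta\lesssim\omega_n(f,0)$, as required.

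In the remaining case,
\begin{equation}\label{dom}
|P(x)|\le f(x)+M_0(h\vee|x|)^\beta\quad\hbox{for }|x|\le1/\kappa.
\end{equation}
We use a Whitney cover of $\{|x|\le1/(2\kappa)\}$. It consists of finitely many balls $B_k$, with centers $x_k$ in this set and radii $\ell_k=h\vee(|x_k|/4\kappa)$, such that the balls $\frac12B_k$ cover the set and the balls $\kappa B_k$ have bounded overlap. There are smooth functions $\theta_k\ge0$, supported in $B_k$, with
$$\sum_k\theta_k=\chi(2\kappa\,\cdot),\qquad|D^\alpha\theta_k|\lesssim\ell_k^{-|\alpha|}\quad(|\alpha|\le m+1).$$
On $\kappa B_k$ we have $|x|\le\kappa^{-1}\wedge5\kappa\ell_k$. By (\ref{dom}), Lemma \ref{local}(b) applies to $B_k$ after rescaling, with $M=(5\kappa)^\beta M_0$. It gives polynomials $u_k$ with $|u_k-P|\le C\ell_k^\beta$ and $u_k\ge-Cf$ on $B_k$, where $C$ does not depend on $M_2$.

Let $v=\sum_k\theta_ku_k$. Then $v\ge-Cf$, and by convexity, (\ref{compare}) and bounded overlap,
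$$\int\Phi(v,f)\le\sum_k\int_{B_k}\Phi(u_k,f)\lesssim\Delta_0(P)\le\eps.$$
Next, $v=\chi(2\kappa\,\cdot)P+\sum_k\theta_k(u_k-P)$. The first term has bounded norm by (\ref{Pbd}). Since the $u_k-P$ are polynomials of bounded degree, $|D^\alpha[\theta_k(u_k-P)]|\lesssim\ell_k^{\beta-|\alpha|}$ for $|\alpha|\le m+1$. So each term of the sum has bounded norm, and bounded overlap gives $\|v\|_\beta\lesssim1$. Finally, the balls that contain $0$ have radius $h$, so that $|v(0)-P(0)|\le Ch^\beta\le|P(0)|/2$ if $M_2\ge2C$. Lemma \ref{pert} gives $|P(0)|\lesssim\omega_n(f,0)$.
\end{proof}

\section{Comparison between the true estimator and the ideal rate}

For $z\in\R^d$, $c,b>0$ and polynomials $P,Q$ of degree less than $\beta_1$, define the kernel $\psi$ by
\begin{equation}\label{psi}
\psi(z+x)={\rm sgn}\,P(x)\ \frac{(|P(x)|-c|x|^b)_+}{|P(x)|+|Q(x)|}\ I(|x|\le1),
\end{equation}
with $\psi=0$ where $P=0$. Let $\Psi$ be the countable class of these kernels with rational parameters; note that $|\psi|\le1$. Let ${\cal C}_n$ be the convex set of continuous functions $g\ge0$ with $\int g\le1$ and
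\begin{equation}\label{conf}
\Big|\frac1n\sum_{i=1}^n\psi(X_i)-\int\psi g\Big|\le A\Big\{\Big(\eps\int\psi^2g\Big)^{1/2}+\eps\Big\}\quad\hbox{for all }\psi\in\Psi.
\end{equation}
By Lemma \ref{vc} in the Appendix, $A=A(d,\beta_1)$ can be chosen so that $\Pr_f\{f\in{\cal C}_n\}\ge1-n^{-2}$ for every continuous density $f$.

Consider the pairs $(b,g)\in[\beta_0,\beta_1]\times{\cal C}_n$ with $\|g\|_b\le L$. They form a compact set for locally uniform convergence of $g$, by the Arzel\`a--Ascoli theorem, Fatou's lemma, and the fact that $\|g\|_b$ is non-decreasing and left continuous in $b$. Let $(\hat b,\hat g)$ be such a pair with $b$ maximal, and set $\hat g=0$ if there is none. The choice can be made measurable (Brown and Purves (1973)). Our estimator is
$$\hat f_n=\hat g+\Big(1-\int\hat g\Big)\varphi_n,$$
where $\varphi_n$ is any fixed smooth density bounded by $1/n$.

\begin{lemma}\label{test}
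Let $f\in{\cal D}(\beta,L)$, and let $g\ge0$ satisfy $\|g\|_\beta\le2L$ and
\begin{equation}\label{close}
\Big|\int\psi(g-f)\Big|\le M\Big\{\Big(\eps\int\psi^2(f+g)\Big)^{1/2}+\eps\Big\}\quad\hbox{for all }\psi\in\Psi.
\end{equation}
Then $\Delta_z(T_z(g-f))\lesssim\eps$ and $|g(z)-f(z)|\lesssim J_n(f,z)$ for all $z\in\R^d$.
\end{lemma}

\begin{proof}
Let $u=g-f$ and $P=T_zu$; we may assume $P\not\equiv0$. By dominated convergence, (\ref{close}) extends to the kernel (\ref{psi}) with this $P$, $Q=T_zf$, $c=a$ and $b=\beta$. By (\ref{taylor}), $u(z+x)\,{\rm sgn}\,P(x)\ge|P(x)|-a|x|^\beta$, and hence $\int\psi u\ge\Delta_z(P)$. Where $\psi\ne0$,
$$f+g=2f+u\le2|Q|+|P|+3a|x|^\beta\le4(|P|+|Q|),$$
so that $\int\psi^2(f+g)\le4\Delta_z(P)$. Therefore $\Delta_z(P)\le M\{2(\eps\Delta_z(P))^{1/2}+\eps\}$, which gives $\Delta_z(P)\lesssim\eps$. The second assertion follows because $P(0)=u(z)$ and $\Delta_z(cP)\le c\Delta_z(P)$ for $0<c\le1$.
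\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{jet}]
We work on the event $\{f\in{\cal C}_n\}$. The pair $(\beta,f)$ is then admissible, so $\hat b\ge\beta$ and $\|\hat g\|_\beta\le L$. Both $f$ and $\hat g$ satisfy (\ref{conf}), so $\hat g$ satisfies (\ref{close}) with $M=2A$. Lemma \ref{test} gives $|\hat g(t)-f(t)|\lesssim J_n(f,t)$ for all $t$. If $\beta\le4$, this is $\lesssim\omega_n(f,t)$ by Proposition \ref{four}. If $d=1$, Lemma \ref{test} and Proposition \ref{one} give $|\hat g(t)-f(t)|\lesssim\omega_n(f,t)$ for every $\beta$. These bounds pass to $\hat f_n$, since $|\hat f_n-\hat g|\le1/n$ and both $J_n$ and $\omega_n$ are $\gtrsim\eps$. The second inequality of Theorem \ref{main} is (\ref{order}).

Finally, every $g$ that competes in (\ref{omega}) satisfies (\ref{close}) with $M=\sqrt2$, by the Cauchy--Schwarz inequality. Hence $\omega_n\lesssim J_n$, by Lemma \ref{test}.
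\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\delta=f(t)$. Adding the Taylor expansions at $t+x$ and $t-x$ shows that $f(t+x)\le2\delta+C|x|^{\beta\wedge2}$. So $f(t+x)\lesssim\delta+|x|^k$, with $k=\beta$ in case (a) and $k=2$ in case (b).

Let $\Delta_t(P)\le\eps$ and $\tau=|P(0)|$. As in (\ref{Pbd}), $\tau\lesssim1$. Choose a small constant $c\le1$ so that $s_0=(c\tau)^{1/\beta}\le1$ and $ac\le c_1/2$. For $s\le s_0$, (\ref{most}) shows that $|P|\ge c_1\tau\ge2a|x|^\beta$ on a subset of the shell $\{s/2<|x|\le s\}$ of measure $\gtrsim s^d$. On this subset the integrand of $\Delta_t(P)$ is $\gtrsim\tau^2/(\delta+\tau+s^k)$. Summing over $s=2^{-j}s_0$,
$$\tau^2\int_{|x|\le(c\tau)^{1/\beta}}\frac{dx}{\delta+\tau+|x|^k}\lesssim\eps.$$
For $k=\beta$ this says $\tau^{2+d/\beta}\lesssim\eps(\delta+\tau)$, which gives (a). For $k=2$, let $G(\tau)$ denote the left side of (\ref{tau}). We have shown $G(c\tau)\lesssim\eps$, and $G(\lambda\tau)\ge\lambda G(\tau)$ for $\lambda\ge1$. Hence $\tau\lesssim\tau_n(\delta)$, which gives (b).

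For the last assertion, take $f=c_0\chi(x)(\delta+|x|^2)+c'\varphi$, with $c_0$ small and $c'$ the normalizing constant. Apply Lemma \ref{pert} to $v=\ell^\beta\chi(\cdot/\ell)$, where $\ell^\beta$ is a small constant multiple of $\tau_n(\delta)$.
\end{proof}

\section{More than four derivatives in several dimensions}

We first record an upper bound for the ideal error near a valley. Write $x=(x_1,x')\in\R\times\R^{d-1}$.

\begin{lemma}\label{slab}
For $0\le k\le m$, let $0<s_k\le h_k\le1$, let $Z_k\subset[-h_k,h_k]^{d-1}$ have measure at least $ch_k^{d-1}$, and suppose $f\le y_k$ on $S_k=[-s_k,s_k]\times Z_k$. Then, for $t=(r,0,\dots,0)$ with $0\le r\le1$,
$$I_n(f,t)\lesssim r^\beta+\sum_{k=0}^mr^k\left[h_k^{\beta-k}+s_k^{-k}\Big(\frac{\eps y_k}{s_kh_k^{d-1}}\Big)^{1/2}+s_k^{-k}\frac{\eps}{s_kh_k^{d-1}}\right].$$
(For $d=1$, read $S_k=[-s_k,s_k]$.)
\end{lemma}

\begin{proof}
Let $\|u\|_\beta<\infty$. Taylor's formula in $x_1$ and the equivalence of norms on polynomials give, for each $x'$,
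$$|\partial_1^ku(0,x')|\lesssim s_k^{-k-1}\int_{-s_k}^{s_k}|u(x_1,x')|\,dx_1+s_k^{\beta-k}\|u\|_\beta.$$
On $[-h_k,h_k]^{d-1}$, the function $\partial_1^ku(0,\cdot)$ is within $Ch_k^{\beta-k}\|u\|_\beta$ of its Taylor polynomial at zero. Averaging over $Z_k$ and using (\ref{avg}), we obtain
$$|\partial_1^ku(0)|\le Ch_k^{\beta-k}\|u\|_\beta+Cs_k^{-k}|S_k|^{-1}\int_{S_k}|u|.$$
By the Hahn--Banach theorem, a linear functional bounded by a sum of two seminorms is a sum of two functionals, each bounded by one of them. So there is $K_k$, supported in $S_k$, with
$$|K_k|\le Cs_k^{-k}/|S_k|,\qquad\Big|\partial_1^ku(0)-\int K_ku\Big|\le Ch_k^{\beta-k}\|u\|_\beta.$$
Now take $K=\sum_kr^kK_k/k!$ in (\ref{ideal}).
\end{proof}

\begin{remark}\label{ex}{\rm
Let $d=1$, $\beta=4$, $f=c_0x^2$ near zero, $s=\eps^{1/7}$ and $0\le t\le s$, with $n$ large. Lemma \ref{slab}, with $s_0=h_0=\eps^{1/3}$ and $s_k=h_k=s$ for $k\ge1$, gives $I_n(f,t)\lesssim\eps^{2/3}+ts^3$. Lemma \ref{pert}, applied to $\eps^{2/3}\chi((x-t)/\eps^{1/6})$ and to $(s^3x+s^6)\chi((x-t)/s)$, gives the same lower bound for $\omega_n(f,t)$. On the other hand, a compactly supported kernel of fixed shape and small bandwidth $h$ has $\int K^2f\asymp(t^2+h^2)/h\ge t$, so its stochastic term in (\ref{ideal}) is $\gtrsim(t\eps)^{1/2}$. At $t=\eps^{5/21}$ this is $\eps^{13/21}$, whereas $\hat f_n$ attains $\eps^{14/21}$.}
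\end{remark}

\begin{proof}[Proof of Theorem \ref{neg}]
We construct two families of densities that have small ideal errors at a point $t$ and well separated values there, but whose mixtures cannot be told apart. Since ${\cal D}(\beta,L)$ is translation invariant, $t$ may depend on $n$.

\smallskip\noindent{\it The densities.} Let $\eta>0$ be small, depending only on $d$ and $\beta$. Define $h=h_n$ and $\xi$ by
$$\xi=h^{(\beta-4)/3},\qquad1/n=\xi^{5+\eta}h^{4+d}.$$
Since $\beta>4$, both are positive powers of $1/n$, and $h^\beta=\xi^3h^4$. Set
$$w=\xi h,\qquad W=\xi^{1-\eta}h,\qquad\ell=W^{4/\beta}=\xi^{(1-4\eta)/\beta}h,\qquad r=\xi^\nu h,\qquad\nu=\frac{\beta-1}{\beta+d},$$
and $t=(r,0,\dots,0)$. Note that $w^3=h^{\beta-1}$ and $w^6h^{d-1}/W=1/n$.

Take a $C^\infty$ function $\phi$ with compact support in $(0,1)^{d-1}$, with $|\phi|\le1$ and $\int\phi=0$, that equals $1$ on some cube and $-1$ on another. For each cell $\ell(j+[0,1]^{d-1})$, $j\in\mathbb Z^{d-1}$, contained in $[-h,h]^{d-1}$, let $\phi_j(x')=\phi(x'/\ell-j)$. For signs $\sigma_j=\pm1$, define
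$$f_\sigma^\pm(x)=c_0\chi(x)\Big[x_1^4+w^4\pm w^3x_1\chi(x/h)+W^4\Big(1+\sum_j\sigma_j\phi_j(x')\Big)\Big]+c'\varphi(x).$$
These functions are non-negative, because $w^3|x_1|\le\frac14x_1^4+\frac34w^4$. For large $n$, the terms that involve the signs integrate to zero, so the normalizing constant $c'$ does not depend on the signs. Since $w^3h=h^\beta$ and $W^4=\ell^\beta$, all the $f_\sigma^\pm$ belong to ${\cal D}(\beta,L)$ if the constant $c_0$ is small. Also, $\phi_j(0)=0$ and $r/h\to0$, so for large $n$ and all $\sigma,\sigma'$,
\begin{equation}\label{sep}
f_\sigma^+(t)-f_{\sigma'}^-(t)=2c_0w^3r=2c_0\xi^\nu h^\beta.
\end{equation}

\smallskip\noindent{\it The ideal errors are small.} On the unit ball, $f_\sigma^\pm\lesssim x_1^4+W^4$. If $x'$ belongs to the set $Z_\sigma=\{1+\sum_j\sigma_j\phi_j=0\}$, which fills a fixed proportion of each cell, we have the better bound $f_\sigma^\pm\lesssim x_1^4+w^4$. We apply Lemma \ref{slab} with $s_k=\xi^ph$, $h_k=\xi^qh$ and $y_k\asymp s_k^4$, where $p\ge q$ depend on $k$. For large $n$ we have $\eps\le\xi^{5+\eta/2}h^{4+d}$, and so the $k$-th term of the sum is $\lesssim\xi^{N_k}h^\beta$, where
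$$N_k=k\nu+\min\{q(\beta-k),\ e_1-kp,\ e_2-kp\},$$
$$e_1=\frac{3p-1-q(d-1)}2+\frac\eta4,\qquad e_2=2-p-q(d-1)+\frac\eta2.$$
We show that $p$ and $q$ can be chosen so that $N_k>\nu$.

For $k=0$, take $p=1-\eta$, $q=1/(\beta+d-1)$ and $Z_0=[-h_0,h_0]^{d-1}$. Then $s_0=W$, and $N_0\ge\beta/(\beta+d-1)-2\eta>\nu$ for small $\eta$.

For $k=1$, take $p=1$, $q=\eta/(2d)$ and $Z_1=Z_\sigma\cap[-h_1,h_1]^{d-1}$. Then $s_1=w$, and for small $\eta$ we have $\ell\le h_1\le h$, so $Z_1$ is large enough. Here $e_1=1+q/2$ and $e_2=1+q$, so $N_1=\nu+q/2$. This is the only place where the kernel depends on $\sigma$.

For $k\ge2$, take $p=q=-1/(2\beta+d-4)$ and $Z_k=[-h_k,h_k]^{d-1}$. Then $W\le s_k\to0$, and $e_1,e_2\ge p\beta$. Hence
$$N_k=k\nu+p(\beta-k)\ge2\nu-\frac{\beta-2}{2\beta+d-4}>\nu,$$
where the last inequality holds because $\beta-2<\beta-1$ and $2\beta+d-4>\beta+d$.

Finally, $r^\beta=\xi^{\beta\nu}h^\beta$ with $\beta\nu>\nu$. We conclude that, for some $\gamma>0$ and all large $n$,
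\begin{equation}\label{small}
n^\gamma I_n(f_\sigma^\pm,t)<c_0\xi^\nu h^\beta\quad\hbox{for all }\sigma.
\end{equation}

\smallskip\noindent{\it The mixtures are close.} Let $\bar f^\pm$ be the average of $f_\sigma^\pm$ over $\sigma$, and let $\Pi^\pm$ be the average of the laws of the sample. We have $\bar f^\pm\ge\frac14c_0\chi(x)(x_1^4+W^4)$, and therefore
$$\gamma_j:=\int\frac{(c_0\chi W^4\phi_j)^2}{\bar f^\pm}\lesssim W^5\ell^{d-1}.$$
The $\phi_j$ have disjoint supports. So, by the usual second moment computation (Ingster and Suslina (2003)), one plus the chi-square divergence of $\Pi^\pm$ from $(\bar f^\pm)^{\otimes n}$ equals
$$E_{\sigma,\sigma'}\Big(1+\sum_j\sigma_j\sigma_j'\gamma_j\Big)^n\le\exp\Big(\frac{n^2}2\sum_j\gamma_j^2\Big).$$
There are $O((h/\ell)^{d-1})$ cells, and $nW^5h^{d-1}=\xi^{-6\eta}$. Hence
$$n^2\sum_j\gamma_j^2\lesssim\xi^{-12\eta}(\ell/h)^{d-1}=\xi^{(d-1)(1-4\eta)/\beta-12\eta},$$
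which tends to zero for small $\eta$, because $d\ge2$. Moreover,
$$\int\Big(\sqrt{\bar f^+}-\sqrt{\bar f^-}\Big)^2\le Cc_0w^6h^{d-1}\int_\R\frac{x_1^2\,dx_1}{x_1^4+W^4}\le C'c_0\frac{w^6h^{d-1}}W=\frac{C'c_0}n,$$
with $C'$ independent of $c_0$. If $c_0$ is small, the total variation distance between $(\bar f^+)^{\otimes n}$ and $(\bar f^-)^{\otimes n}$ is therefore at most $1/4$, and the distance between $\Pi^+$ and $\Pi^-$ is at most $1/2$ for large $n$.

By (\ref{sep}), any estimator of $f(t)$ then makes an error of at least $c_0\xi^\nu h^\beta$, with probability at least $1/4$, under one of the two mixtures, and hence under some $f_\sigma^\pm$. In view of (\ref{small}), this proves the theorem.
\end{proof}

\section{Appendix: A polynomial inequality and an exponential bound}

Let $V\subset\R^d$ be a convex body, $Z\subset V$ a set of positive measure and $P$ a polynomial of degree at most $k$. The inequality of Brudnyi and Ganzburg (1973) states that
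\begin{equation}\label{remez}
\sup_V|P|\le\big(4d|V|/|Z|\big)^k\sup_Z|P|.
\end{equation}
Applied to a sublevel set of $|P|$, it shows that for $k=m\vee3$ and $c_1=\frac12(16d)^{-k}$,
\begin{equation}\label{most}
|P|\ge c_1\sup_V|P|\quad\hbox{on at least three quarters of }V.
\end{equation}
Applied to the part of $Z$ where $|P|$ is at most twice its average over $Z$, it gives
\begin{equation}\label{avg}
\sup_V|P|\le2\big(8d|V|/|Z|\big)^k\,\frac1{|Z|}\int_Z|P|.
\end{equation}

\begin{lemma}\label{vc}
There is $A=A(d,\beta_1)$ such that, for every density $f$ and every $n\ge2$, (\ref{conf}) holds for $g=f$ with probability at least $1-n^{-2}$.
\end{lemma}

\begin{proof}
The subgraphs of the functions (\ref{psi}) form a family definable in the real field with exponentiation. This structure is o-minimal (Wilkie (1996)), and definable families in o-minimal structures are Vapnik--\v Cervonenkis classes (Laskowski (1992)). So $\Psi$ is a countable VC subgraph class bounded by 1, whose index depends only on $d$ and $\beta_1$.

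For such a class, Talagrand's (1996) inequality and the moment bound of Einmahl and Mason (2000) and Gin\'e and Guillou (2001) give the following. For $0<\sigma\le1$ and $x\ge1$, with probability at least $1-e^{-x}$,
$$\sup_{\psi\in\Psi:\ \int\psi^2f\le\sigma^2}\Big|\frac1n\sum_{i=1}^n\psi(X_i)-\int\psi f\Big|\le C\left(\sigma\sqrt{\frac{x+\log(2/\sigma)}n}+\frac{x+\log(2/\sigma)}n\right).$$
We take $x=3\log n$ and apply this to the values $\sigma=2^{-j}\ge n^{-1/2}$, $j\ge0$, of which there are at most $n$. For each $\psi$, the smallest of these values with $\sigma^2\ge\int\psi^2f$ satisfies $\sigma^2\le4(\int\psi^2f+1/n)$, and the lemma follows.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}\setlength{\parsep}{1pt}}\small
\item Abramson, I. (1982). On bandwidth variation in kernel estimates -- a square root law. {\it Ann. Statist.} 10, 1217--1223.
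\item Bertin, K. and Klutchnikoff, N. (2026). A minimax theory for pointwise density estimation on geometrically complex domains. arXiv:2611.38359.
\item Brown, L.D. and Purves, R. (1973). Measurable selections of extrema. {\it Ann. Statist.} 1, 902--912.
\item Brudnyi, Yu.A. and Ganzburg, M.I. (1973). On an extremal problem for polynomials in $n$ variables. {\it Math. USSR Izv.} 7, 345--356.
\item Cai, T.T. and Low, M.G. (2015). A framework for estimation of convex functions. {\it Statist. Sinica} 25, 423--456.
\item Compton, S. and Valiant, G. (2025). Attainability of two-point testing rates for finite-sample location estimation. Preprint.
\item Devroye, L. and Lugosi, G. (2000). Variable kernel estimates: on the impossibility of tuning the parameters. In {\it High Dimensional Probability II}, Birkh\"auser, 405--424.
\item Donoho, D.L. and Liu, R.C. (1991). Geometrizing rates of convergence, II. {\it Ann. Statist.} 19, 633--667.
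\item Einmahl, U. and Mason, D.M. (2000). An empirical process approach to the uniform consistency of kernel-type function estimators. {\it J. Theoret. Probab.} 13, 1--37.
\item Fefferman, C. and Phong, D.H. (1978). On positivity of pseudo-differential operators. {\it Proc. Nat. Acad. Sci. USA} 75, 4673--4674.
\item Gin\'e, E. and Guillou, A. (2001). On consistency of kernel density estimators for randomly censored data: rates holding uniformly over adaptive intervals. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 37, 503--522.
\item Gin\'e, E. and Sang, H. (2010). Uniform asymptotics for kernel density estimators with variable bandwidths. {\it J. Nonparametr. Stat.} 22, 773--795.
\item Gin\'e, E. and Sang, H. (2013). On the estimation of smooth densities by strict probability densities at optimal rates in sup-norm. {\it IMS Collections} 9, 128--149.
\item Glaeser, G. (1963). Racine carr\'ee d'une fonction diff\'erentiable. {\it Ann. Inst. Fourier} 13, 203--210.
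\item Goldenshluger, A. and Lepski, O. (2014). On adaptive minimax density estimation on $\R^d$. {\it Probab. Theory Related Fields} 159, 479--543.
\item Hall, P., Hu, T.C. and Marron, J.S. (1995). Improved variable window kernel estimates of probability densities. {\it Ann. Statist.} 23, 1--10.
\item Ingster, Yu.I. and Suslina, I.A. (2003). {\it Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\item Laskowski, M.C. (1992). Vapnik--Chervonenkis classes of definable sets. {\it J. London Math. Soc.} 45, 377--384.
\item Nemirovskii, A.S. (1985). Nonparametric estimation of smooth regression functions. {\it Soviet J. Comput. Systems Sci.} 23, 1--11.
\item Patschkowski, T. and Rohde, A. (2016). Adaptation to lowest density regions with application to support recovery. {\it Ann. Statist.} 44, 153--207.
\item Ray, K. and Schmidt-Hieber, J. (2017). A regularity class for the roots of nonnegative functions. {\it Ann. Mat. Pura Appl.} 196, 2091--2103.
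\item Talagrand, M. (1996). New concentration inequalities in product spaces. {\it Invent. Math.} 126, 505--563.
\item Terrell, G.R. and Scott, D.W. (1992). Variable kernel density estimation. {\it Ann. Statist.} 20, 1236--1265.
\item Tsybakov, A.B. (2009). {\it Introduction to Nonparametric Estimation}. Springer.
\item Wilkie, A.J. (1996). Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. {\it J. Amer. Math. Soc.} 9, 1051--1094.
\end{list}

\end{document}
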